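# A short proof of the difference-Ramsey theorem, by differentiating the graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tserunyan's difference-Ramsey theorem produces large cliques in graphs on a semigroup equipped with a ∂-filter. We prove it in full generality by a short induction that uses only the definitions. The idea is to differentiate the graph along with its vertex set. We deduce the van der Corput lemma for ∂-filters, and we show that neither axiom of a ∂-filter can be dropped from the Ramsey theorem.

## 1. Introduction

Let $\mathcal F$ be a filter on a semigroup $G$. Suppose that a graph $E\subseteq G^2$ contains the edge $(x,xh)$ for almost every $h$ and then almost every $x$. Tserunyan [T, Theorem 6.1] proved that if $\mathcal F$ is a *∂-filter*, then $E$ has arbitrarily long cliques in every *∞-differentiable* set. Both terms are defined in Section 2.

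**Previous work.** The theorem implies a general van der Corput lemma [T, Corollary 6.2]. That lemma unifies results of Furstenberg for the density and $\mathrm{IP}^*$ filters [F, Lemmas 4.9 and 9.24] and of Bergelson and McCutcheon for idempotent ultrafilters [BMc, Theorem 2.3]. For idempotent ultrafilters, the van der Corput lemma has a short proof by collapsing iterated limits (see Schnell [S, §1]), which relies on idempotence. For other forms of the lemma, see [BMo] and [EKN].

The only proof I know of the theorem for all ∂-filters is the original one. It constructs directions $h_m$ and sets $A_m$ while maintaining four invariants. Two of these concern the finite products $h_\alpha$, and they range over subsets, and pairs of subsets, of $\{0,\dots,m-1\}$. Step $m$ intersects $2^m$ large sets and checks the invariant on pairs by a case analysis. The clique is then extracted from the resulting configuration.

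**What is new.** We let the graph change during the induction. We define a derivative $\partial_hE$ of a graph and observe that it commutes with taking the set $L(E)$ of almost-everywhere edge labels:
$$L(\partial_hE)=\partial_hL(E).$$
This identity reduces the problem for $n$ to the same problem for $n-1$. The proof needs no finite-product sets, no invariants indexed by subsets and no extraction step. It cites no result from [T] or elsewhere.

The definitions, including the thickness axiom that supplies the directions, are Tserunyan's, and unrolling our induction gives cliques of the same form as hers. The simplification is that the surrounding configuration never has to be described or verified. The derivative of a *set* is a classical device, familiar from Hilbert's cube lemma and the Galvin–Glazer proof of Hindman's theorem.

Section 3 contains the whole proof, and Section 4 deduces the van der Corput lemma. Section 5 is a complement, not needed for either. It shows that without either axiom the theorem fails already for triangles. To my knowledge this is also new.

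## 2. Definitions and statement

The following definitions are those of [T, §§3 and 5]. Fix a semigroup $G$ and a filter $\mathcal F$ on $G$, with $\emptyset\notin\mathcal F$.

A set is *small* if its complement is in $\mathcal F$, and *positive* otherwise. Write $A\sim B$ if $A\triangle B$ is small. The quantifier $\forall^{\mathcal F}x$ means "for all $x$ outside a small set", and $\exists^{\mathcal F}x$ means "for a positive set of $x$". For $A\subseteq G$ and $h\in G$, put
$$\partial_hA=\{x\in A: xh\in A\}.$$

**Differentiability.** A set $A$ is *$0$-differentiable* if it is positive. For $n\ge1$, it is *$n$-differentiable* if $\partial_hA$ is $(n-1)$-differentiable for a positive set of $h$. It is *∞-differentiable* if it is $n$-differentiable for every $n$.

**Thickness.** Every set $D$ is *$0$-thick for* every set $A$. For $n\ge1$, $D$ is *$n$-thick for $A$* if, for every $n$-differentiable $B\sim A$, there is a positive set of $h\in D$ such that

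- $\partial_hB$ is $(n-1)$-differentiable, and
- $\partial_hD$ is $(n-1)$-thick for $\partial_hB$.

In [T] this is called "absolutely $\Delta_{\mathcal F}(n)$-thick". Note that the definition refers to $A$ only through its $\sim$-class.

**∂-filters.** The filter $\mathcal F$ is a *∂-filter* if the following hold for all $n\geq0$.

- **(D1)** If $A$ is $n$-differentiable and $B\sim A$, then $B$ is $n$-differentiable. (For $n=0$ this is automatic.)
- **(D2)** Every member of $\mathcal F$ is $n$-thick for every $A\subseteq G$.

A *graph* is any relation $E\subseteq G^2$. An *$E$-clique* is a sequence $x_0,\dots,x_n$ with $E(x_i,x_j)$ for all $i<j$. As in [T], the terms are not required to be distinct. They are distinct if $E$ has no loops.

**Theorem 1** (Tserunyan). *Let $\mathcal F$ be a ∂-filter on a semigroup $G$, and let $E\subseteq G^2$ satisfy*
$$\forall^{\mathcal F}h\ \ \forall^{\mathcal F}x\ \ E(x,xh).\tag{1}$$
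*Then every $n$-differentiable set contains an $E$-clique $x_0,\dots,x_n$. In particular, every ∞-differentiable set contains $E$-cliques of every finite length.*

The last sentence is [T, Theorem 6.1], where the clique is listed in reverse order.

## 3. Proof of Theorem 1

For any graph $E$ and any $h\in G$, define
$$L(E)=\{k\in G:\ \forall^{\mathcal F}x\ E(x,xk)\},\qquad \partial_hE=\{(x,y)\in E:\ (x,yh)\in E\}.$$
An element $k$ lies in $L(\partial_hE)$ exactly when $E(x,xk)$ and $E(x,xkh)$ both hold for almost every $x$. Since $\mathcal F$ is a filter, this says that $k$ and $kh$ both lie in $L(E)$. Hence
$$L(\partial_hE)=\partial_hL(E).\tag{2}$$

Hypothesis (1) says that $L(E)\in\mathcal F$. By (D2), it therefore suffices to prove the following for all sets $A$ and all graphs $E$.

> **Claim.** If $A$ is $n$-differentiable and $L(E)$ is $n$-thick for $A$, then $A$ contains an $E$-clique $x_0,\dots,x_n$.

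We use induction on $n$. For $n=0$, the set $A$ is positive, hence nonempty.

Let $n\ge1$. By thickness (with $B=A$) and (2), there is $h\in L(E)$ such that $\partial_hA$ is $(n-1)$-differentiable and $L(\partial_hE)$ is $(n-1)$-thick for $\partial_hA$. Since $h\in L(E)$, we have
$$A':=\{x\in\partial_hA:\ E(x,xh)\}\ \sim\ \partial_hA.$$
So $L(\partial_hE)$ is $(n-1)$-thick for $A'$, and $A'$ is $(n-1)$-differentiable by (D1). By induction, $A'$ contains a $\partial_hE$-clique $x_0,\dots,x_{n-1}$, which is in particular an $E$-clique in $A$.

Put $x_n=x_{n-1}h$. From $x_{n-1}\in A'$ we get $x_n\in A$ and $E(x_{n-1},x_n)$. For $i<n-1$, from $(x_i,x_{n-1})\in\partial_hE$ we get $E(x_i,x_n)$. Thus $x_0,\dots,x_n$ is an $E$-clique in $A$. ∎

## 4. The van der Corput lemma

For completeness we deduce [T, Corollary 6.2] by the standard almost-orthogonality estimate. The condition on level sets below is the semimeasurability hypothesis of [T].

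**Corollary 2** (Tserunyan). *Let $\mathcal F$ be a ∂-filter on $G$, and let $(e_g)_{g\in G}$ be a bounded family in a Hilbert space $\mathcal H$. Suppose that for all $f\in\mathcal H$ and $\varepsilon>0$, the set*
$$A_{f,\varepsilon}=\{g\in G:\ |\langle f,e_g\rangle|\ge\varepsilon\}$$
*is either small or ∞-differentiable. If*
$$\lim_{h\to\mathcal F}\ \lim_{g\to\mathcal F}\ \langle e_g,e_{gh}\rangle=0,$$
*then $\lim_{g\to\mathcal F}\langle f,e_g\rangle=0$ for every $f\in\mathcal H$.*

*Proof.* We may assume that $\|e_g\|\le1$ for all $g$. If the conclusion fails, some $A_{f,\varepsilon}$ is not small, so it is ∞-differentiable.

For each $N\ge1$, the graph $\{(x,y):|\langle e_x,e_y\rangle|\le1/N\}$ satisfies (1). By Theorem 1 it has a clique $x_1,\dots,x_N$ in $A_{f,\varepsilon}$. Choose scalars $c_i$ of modulus one with $\langle f,c_ie_{x_i}\rangle=|\langle f,e_{x_i}\rangle|$. By Cauchy–Schwarz,
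$$N^2\varepsilon^2\le\|f\|^2\,\Big\|\sum_{i=1}^Nc_ie_{x_i}\Big\|^2\le\|f\|^2\Big(N+\frac{N(N-1)}N\Big)\le2N\|f\|^2.$$
This is false for large $N$. ∎

## 5. Neither axiom can be dropped

The proof of Theorem 1 invokes each of (D1) and (D2) in one place. Both are needed.

**Proposition 3.** *For each of the axioms (D1) and (D2), there are a commutative semigroup, a filter on it satisfying that axiom, a graph $E$ satisfying (1), and an ∞-differentiable set that contains no $E$-clique $x_0,x_1,x_2$.*

We use the unfolded definition of differentiability: $A$ is $n$-differentiable if and only if
$$\exists^{\mathcal F}h_1\cdots\exists^{\mathcal F}h_n\quad \partial_{h_n}\cdots\partial_{h_1}A\text{ is positive}.\tag{3}$$

### An example satisfying (D2)

Let $G=\{e,a,z\}$, where $ee=e$ and every other product is $z$. This operation is commutative and associative. Let $\mathcal F$ consist of the supersets of $\{e,a\}$, so that a set is positive exactly when it contains $e$ or $a$.

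Let $\mathcal C$ be the family of sets that contain $e$, or contain both $a$ and $z$. Its members are positive, it is closed under $\partial_e$, and $\{e\}$ is positive. So all members of $\mathcal C$ are ∞-differentiable. If $B\notin\mathcal C$, then $\partial_hB\subseteq\{z\}$ for every $h$, so $B$ is not $n$-differentiable for any $n\ge1$.

It follows by induction on $n$ that every $D\ni e$ is $n$-thick for every set. Indeed, the direction $h=e$ always works, because $e\in\partial_eD$ and $\partial_eB\in\mathcal C$ for all $B\in\mathcal C$. Hence (D2) holds.

The graph $E=\{(e,e),(e,z),(a,z)\}$ satisfies (1). Its only edge inside the ∞-differentiable set $\{a,z\}$ is $(a,z)$, so that set contains no clique $x_0,x_1,x_2$.

### An example satisfying (D1)

Let $\mathbb N=\{0,1,2,\dots\}$. Let $P_m$ be the set of nonempty finite sums of distinct powers $10^i$ with $i\ge m$, and put $P=P_0$. By [HS, Lemma 5.11], there is an ultrafilter $p$ on $\mathbb N$ that contains every $P_m$ and is idempotent. Idempotence gives
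$$Y\in p\ \Longrightarrow\ \{y:\ Y\cap(Y-y)\in p\}\in p.\tag{4}$$

*The filter.* Let $G=(\mathbb N^3,+)$, and call the third coordinate of $x$ its *height* $\operatorname{ht}(x)$. Call $X\subseteq G$ *heavy* if $\{y:(c,y,0)\in X\}\in p$ for $c=0$ or $c=1$. The non-heavy sets of bounded height form a proper ideal. Let $\mathcal F$ be the dual filter. Then a set is positive exactly when it is heavy or has unbounded height.

*Verification of (D1).* If $X$ is heavy, then by (4) the directions $(0,y,0)$ for which $\partial_{(0,y,0)}X$ is heavy form a heavy set. So heavy sets are ∞-differentiable.

Now let $A\sim B$. If one of them is heavy, then both are, and both are ∞-differentiable. Otherwise none of their iterated derivatives is heavy. The sets $A$ and $B$ agree above some height. Since addition never lowers height, so do $\partial_{h_n}\cdots\partial_{h_1}A$ and $\partial_{h_n}\cdots\partial_{h_1}B$. One of these is therefore positive exactly when the other is, and (3) gives (D1).

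*The graph.* Let $E$ consist of the pairs $(x,x+h)$, with $x,h\in G$, such that
$$\operatorname{ht}(x)=0,\qquad\text{or}\qquad 0<\operatorname{ht}(h)<\operatorname{ht}(x),\qquad\text{or}\qquad h\in\{0,1\}\times P\times\{0\}.\tag{5}$$
If $\operatorname{ht}(h)>0$, then $E(x,x+h)$ can fail only when $1\le\operatorname{ht}(x)\le\operatorname{ht}(h)$, and these $x$ form a small set. So $L(E)$ contains all elements of positive height, as well as $\{0,1\}\times P\times\{0\}$. Hence $L(E)\in\mathcal F$, which is (1).

*The set.* Call $y_1,\dots,y_n\in P$ *disjoint* if no two of them have a nonzero decimal digit in the same position. Such a tuple defines a *cube*
$$\Big\{\sum_{i\in\alpha}(1,y_i):\ \alpha\subseteq\{1,\dots,n\}\Big\}\subseteq\mathbb N^2.$$
List the cubes as $Q_0,Q_1,\dots$, with each one appearing infinitely often, and put
$$A=\bigcup_{k}\,Q_k\times\{2^k\}.$$

If $y_1,\dots,y_n$ are disjoint and $h_i=(1,y_i,0)$, then $\partial_{h_n}\cdots\partial_{h_1}A$ contains $(0,0,2^k)$ for infinitely many $k$, so it is positive. Given disjoint $y_1,\dots,y_{i-1}$, the admissible choices of $y_i$ include some $P_m$, so the corresponding $h_i$ form a heavy set. By (3), $A$ is ∞-differentiable.

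Finally, consider an edge with both ends in $A$. Their heights are powers of $2$, which rules out the first two alternatives in (5). So both ends lie in a single $Q_k\times\{2^k\}$. Suppose the edge goes from the point indexed by $\alpha$ to the point indexed by $\beta$. Then
$$|\beta|-|\alpha|\in\{0,1\}\qquad\text{and}\qquad\sum_{i\in\beta}y_i-\sum_{i\in\alpha}y_i\in P.$$
Adding two numbers with decimal digits in $\{0,1\}$ involves no carries, so the second condition forces $\alpha\subsetneq\beta$. The first then gives $|\beta|=|\alpha|+1$. Thus every edge inside $A$ raises the first coordinate by exactly $1$, and $A$ contains no clique $x_0,x_1,x_2$. ∎
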